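\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}

\title{Metasylvester lattices for all Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The metasylvester lattice of Pons, and more generally the $s$-weak order of Ceballos and Pons, extends the weak order of the symmetric group to decreasing trees. We extend it to every finite Coxeter group with an ordering of its simple reflections. For every composition $s$ we obtain a self-dual, congruence uniform lattice. Each quotient of the weak order induces a quotient of this lattice, and for constant $s$ its elements are chains in the group. For infinite Coxeter groups we obtain a complete meet-semilattice. These results come from one construction, which applies to any chain of congruences of any finite lattice. We also show that some auxiliary choice is unavoidable in type $D_4$, and that the product formula of type $A$ does not extend to our other lattices.
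\end{abstract}

\maketitle

\section{Introduction}

The weak order on permutations and the Tamari lattice have been generalized in two directions. The first replaces the symmetric group by a finite Coxeter group and leads to the Cambrian lattices \cite{Reading}. The second introduces multiplicities and leads to the $m$-Tamari lattices \cite{BPR}. Starting from a congruence of Novelli and Thibon \cite{NT}, Pons \cite{Pons} found a weak order for this second direction, the \emph{metasylvester lattice} on decreasing $(m+1)$-ary trees. She realized it on chains of permutations and obtained the $m$-Tamari lattice from it as a sublattice and as a quotient. Ceballos and Pons \cite{CP1} replaced $m$ by a weak composition $s$ and proved that the resulting \emph{$s$-weak order} is a congruence uniform lattice. It was realized geometrically in \cite{GMPTY,PP}, and Philippe and Pilaud \cite{PP} described its join irreducible elements and its congruences.

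These results on the $s$-weak order all concern the symmetric group. Ceballos and Pons \cite{CP2} discuss possible extensions to other finite Coxeter groups, but to our knowledge none has been constructed. Two related structures do exist in all finite types. One is the facial weak order \cite{DHP}. The other is the $m$-eralized weak order of Stump, Thomas and Williams \cite{STW}, whose Cambrian lattices do not include the $m$-Tamari lattices. Kallipoliti and M\"uhle \cite{KM} studied the corresponding question for $m$-Tamari lattices, using chains in a Cambrian lattice.

In this paper, we define a poset $\M_s(W)$ for every Coxeter group $W$ with ordered simple reflections. For finite $W$ and positive $s$, it is a self-dual, congruence uniform lattice. It is the weak order when $s=(1,\dots,1)$, and it is the $s$-weak order when $W$ is a symmetric group with its usual ordering. The idea is to read a decreasing tree one letter at a time. The letters already read determine an \emph{interval} of the weak order, and the available positions for the next letter correspond to the \emph{smallest intervals projecting onto it}. This description only needs a chain of quotients of a lattice. Our results are order-theoretic: we do not construct polytopal realizations, and outside type $A$ our lattices are not counted by the usual Coxeter--Fuss formulas.

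Section \ref{sec:def} gives the construction and proves the lattice property (Theorems \ref{thm:lattice} and \ref{thm:coxeter}), including a criterion when $s$ has zeros. It ends with the return to decreasing trees. Section \ref{sec:prop} describes the irreducible elements and proves congruence uniformity (Theorem \ref{thm:cu}) and the quotient property (Theorem \ref{thm:quotient}). Section \ref{sec:other} gives the realization on chains, defines $s$-Cambrian lattices, and shows which features of type $A$ are lost.

\textbf{Notation:} an interval $[x,y]$ always has $x\le y$. In a finite lattice, $j_*$ is the lower cover of a join irreducible $j$, and $u^*$ is the upper cover of a meet irreducible $u$. When $s=(m,\dots,m)$, we write $\M_m$ for $\M_s$.

\section{Definition of the lattice}\label{sec:def}

\subsection{Towers and minimal lifts}

\begin{definition}
A \emph{tower} is a sequence of posets $L_0,L_1,\dots,L_n=L$, where $L_0$ has one element, together with surjective order-preserving maps $\pi:L_k\to L_{k-1}$. We write $\pi_k$ for the composite map from $L_l$ to $L_k$, for any $l\ge k$. It is a \emph{lattice tower} if the $L_k$ are finite lattices and the maps are lattice homomorphisms.

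An interval $[x,y]$ of $L_k$ is a \emph{lift} of an interval $[a,b]$ of $L_{k-1}$ if $\pi(x)=a$ and $\pi(y)=b$. It is a \emph{minimal lift} if no proper subinterval is a lift of $[a,b]$.
\end{definition}

For example, the minimal lifts of a single point are the points of its fiber. In a lattice tower, the fiber of $a\in L_{k-1}$ is an interval $[a^\dn,a^\up]$ of $L_k$, and for $w\in L_k$ we have
\begin{equation}\label{eq:adj}
a^\dn\le w\iff a\le\pi(w),\qquad w\le a^\up\iff \pi(w)\le a.
\end{equation}
The next lemma says that minimal lifts are the closed pairs of a Galois connection between two fibers.

\begin{lemma}\label{lem:min}
In a lattice tower, a lift $[x,y]$ of $[a,b]$ is minimal if and only if $y=x\vee b^\dn$ and $x=y\wedge a^\up$.
\end{lemma}

\begin{proof}
Both $[x,x\vee b^\dn]$ and $[y\wedge a^\up,y]$ are lifts of $[a,b]$ contained in $[x,y]$, so minimality gives the two equalities. Conversely, if they hold, any lift $[x',y']\subseteq[x,y]$ satisfies $y'\ge x\vee b^\dn=y$ and $x'\le y\wedge a^\up=x$.
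\end{proof}

\subsection{The lattice of stacks}

\begin{definition}\label{def:stack}
Fix a tower and positive integers $s=(s_1,\dots,s_n)$. A \emph{stack} $t$ is a family of intervals $[x_{k,i},y_{k,i}]$ of $L_k$, for $1\le k\le n$ and $1\le i\le s_k$, with the two properties below. We put $x_k=x_{k,s_k}$ and $y_k=y_{k,1}$, and $x_0=y_0$ is the element of $L_0$.
\begin{enumerate}
\item We have $x_{k,1}\ge\dots\ge x_{k,s_k}$ and $y_{k,1}\ge\dots\ge y_{k,s_k}$.
\item Each $[x_{k,i},y_{k,i}]$ is a minimal lift of $[x_{k-1},y_{k-1}]$.
\end{enumerate}
We call $k$ the \emph{level}, the $x_{k,i}=x_{k,i}(t)$ the \emph{lower ends}, and the $y_{k,i}=y_{k,i}(t)$ the \emph{upper ends}. The poset $\M_s(L)$ is the set of stacks, where $t\le t'$ if every end of $t$ is below the corresponding end of $t'$.
\end{definition}

Thus at each level we choose $s_k$ minimal lifts of the current interval, forming a chain, and the new current interval $[x_k,y_k]$ is the smallest one containing them all. A level at which $\pi$ is an isomorphism offers no choice and can be deleted.

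Each $w\in L$ gives a \emph{constant stack}, with $x_{k,i}=y_{k,i}=\pi_k(w)$. For $s=(1,\dots,1)$ there are no others, so $\M_s(L)\cong L$. The definition is also compatible with \emph{duality}: reversing the order of every $L_k$ and replacing $i$ by $s_k+1-i$ exchanges lower and upper ends, and reverses the order of $\M_s(L)$.

In a lattice tower, Lemma \ref{lem:min} gives
\begin{equation}\label{eq:ends}
y_{k,i}=x_{k,i}\vee y_{k-1}^\dn,\qquad x_{k,i}=y_{k,i}\wedge x_{k-1}^\up .
\end{equation}
By induction on $k$, \emph{the relation $t\le t'$ can be tested on the upper ends alone, or on the lower ends alone.}

\begin{theorem}\label{thm:lattice}
For every lattice tower, $\M_s(L)$ is a lattice, and
\[
y_{k,i}(t\vee t')=y_{k,i}(t)\vee y_{k,i}(t'),\qquad
x_{k,i}(t\wedge t')=x_{k,i}(t)\wedge x_{k,i}(t').
\]
\end{theorem}

\begin{proof}
Denote the ends of $t$ by $x,y$ and those of $t'$ by $x',y'$. Define recursively
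\[
Y_{k,i}=y_{k,i}\vee y'_{k,i},\qquad X_{k,i}=Y_{k,i}\wedge X_{k-1}^\up ,
\]
where $X_k=X_{k,s_k}$ and $Y_k=Y_{k,1}$ as before. Both families decrease with $i$. We show by induction on $k$ that $[X_{k,i},Y_{k,i}]$ is a minimal lift of $[X_{k-1},Y_{k-1}]$ and that $X_{k,i}\ge x_{k,i}\vee x'_{k,i}$.

We have $\pi(Y_{k,i})=Y_{k-1}$ and $\pi(X_{k,i})=Y_{k-1}\wedge X_{k-1}=X_{k-1}$, so this interval is a lift. Since $X_{k-1}\ge x_{k-1}\vee x'_{k-1}$, the second formula of \eqref{eq:ends} gives $X_{k,i}\ge x_{k,i}\vee x'_{k,i}$. The first formula then gives
\[
Y_{k,i}\ \ge\ X_{k,i}\vee Y_{k-1}^\dn\ \ge\ (x_{k,i}\vee y_{k-1}^\dn)\vee\bigl(x'_{k,i}\vee (y'_{k-1})^\dn\bigr)\ =\ Y_{k,i}.
\]
By Lemma \ref{lem:min}, the lift is minimal.

We have built a stack with upper ends $y_{k,i}\vee y'_{k,i}$. It is the join of $t$ and $t'$ because the order is tested on upper ends. Meets follow by duality.
\end{proof}

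\subsection{Coxeter groups}

We refer to \cite{BB} for background. Let $W$ be a Coxeter group with simple reflections $\tau_1,\dots,\tau_n$, taken in this order. We use the right weak order, which is inclusion of the inversion sets $\inv(w)$. Let $W_k=\langle\tau_1,\dots,\tau_k\rangle$, with set of positive roots $\Phi_k$. For $w\in W$, there is a unique $\pi_k(w)\in W_k$ with inversion set $\inv(w)\cap\Phi_k$. Such parabolic projections preserve meets and all joins that exist \cite{Jed,RS}.

\begin{definition}
For positive $s$, we let $\M_s(W)$ be the poset of stacks of the tower $W_0,W_1,\dots,W_n$.
\end{definition}

When $W$ is finite, let $w_k$ be the longest element of $W_k$. The element $g_k=w_{k-1}w_k$ has inversion set $\Phi_k\setminus\Phi_{k-1}$. For $a\in W_{k-1}$, the element $ag_k$ has inversion set $\inv(a)\cup\inv(g_k)$. Hence
\begin{equation}\label{eq:poly}
\pi_k(w)=w\wedge w_k,\qquad a^\dn=a,\qquad a^\up=a\vee g_k .
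\end{equation}

\begin{example}\label{ex:dihedral}
Let $W=I_2(p)$. The interval $[x_1,y_1]$ is $\{e\}$ in one way, $\{\tau_1\}$ in one way, and $[e,\tau_1]$ in $s_1-1$ ways. The fiber of each point is a chain with $p$ elements, while $[e,\tau_1]$ has just two minimal lifts, $[e,\tau_1]$ and $[g_2,w_2]$. So
\[
|\M_s(I_2(p))|=2\binom{s_2+p-1}{p-1}+(s_1-1)(s_2+1).
\]
For $p=3$ this is $(1+s_2)(1+s_1+s_2)$, a number of decreasing trees.
\end{example}

For finite $W$ we can also allow zeros in $s$. Let $\Phi(s)$ be the union of the sets $\Phi_k\setminus\Phi_{k-1}$ with $s_k>0$. Put
\[
L_k(s)=\{\inv(w)\cap\Phi(s): w\in W_k\},
\]
ordered by inclusion, with $\pi(A)=A\cap\Phi_{k-1}$. Thus $L_n(s)$ is the poset of regions of the arrangement with normal vectors $\Phi(s)$. If $s_k=0$, then $L_k(s)=L_{k-1}(s)$ and we delete level $k$. We define $\M_s(W)$ as the poset of stacks of the remaining tower. For positive $s$ this agrees with the previous definition.

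\begin{theorem}\label{thm:coxeter}
Let $W$ be a Coxeter group with ordered simple reflections.
\begin{enumerate}
\item If $W$ is finite and $s$ is positive, then $\M_s(W)$ is a self-dual lattice.
\item If $W$ is finite and $s$ is nonnegative, then $\M_s(W)$ is a lattice if and only if $L_n(s)$ is a lattice.
\item If $W$ is arbitrary and $s$ is positive, then $\M_s(W)$ is a complete meet-semilattice.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The weak order is a lattice, so Theorem \ref{thm:lattice} applies. Taking complements of inversion sets reverses each $W_k$ and commutes with $\pi$, which gives self-duality.

(2) Suppose that $L_n(s)$ is a lattice. Each $L_k(s)$ is a lower interval of it, hence a lattice. For $A\in L_{k-1}(s)$, the sets $A^\dn=A$ and $A^\up=A\cup(\inv(g_k)\cap\Phi(s))$ belong to $L_k(s)$ and satisfy \eqref{eq:adj}. So $\pi$ has a left and a right adjoint, and it preserves meets and joins. Theorem \ref{thm:lattice} applies. Conversely, sending a stack to its first upper end at the last level is an order-preserving retraction onto the constant stacks. So $L_n(s)$ is a retract of $\M_s(W)$, and a retract of a lattice is a lattice.

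(3) For $w\in W$, the intervals $[e,\pi_k(w)]$ form a lattice tower. Minimality of a lift involves only its subintervals, so the stacks of this tower are the stacks of $\M_s(W)$ with $y_n\le w$. In particular, a stack is determined by its upper ends. Let $T$ be a nonempty set of stacks and $B$ its set of lower bounds. For $t\in T$, take the join of $B$ in the lattice associated with $w=y_n(t)$. It is below $t$, and its upper ends $\bigvee_{b\in B}y_{k,i}(b)$ do not depend on $t$. So it is the meet of $T$.
\end{proof}

\begin{remark}
The condition in (2) can fail. Take $\Sym4$ with the ordering $(12),(34),(23)$ and $s=(0,0,1)$. Then $L_3(s)$ consists of all subsets of $\{13,14,23,24\}$ except $\{13,24\}$ and $\{14,23\}$, so $\{13\}$ and $\{24\}$ have no join.
\end{remark}

\subsection{Decreasing trees}

Let $s(1),\dots,s(n+1)$ be nonnegative integers. By \cite[Proposition 1.6]{CP1}, the $s$-decreasing trees are encoded by their \emph{tree-inversion numbers}. These are the families of integers $0\le\#(b,a)\le s(b)$, for $1\le a<b\le n+1$, such that for all $a<b<c$,
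\begin{align}
\#(b,a)>0&\implies\#(c,a)\ge\#(c,b),\tag{T}\\
\#(b,a)<s(b)&\implies\#(c,a)\le\#(c,b).\tag{P}
\end{align}
The $s$-weak order is the componentwise order on these families. For constant $s$, it is the metasylvester lattice.

\begin{theorem}\label{thm:typeA}
Let $W=\Sym{n+1}$, $\tau_k=(k,k+1)$ and $s_k=s(k+1)$. Then $\M_s(W)$ is isomorphic to the $s$-weak order, and $\#(c,a)$ is the number of indices $i$ such that $(a,c)$ is an inversion of $y_{c-1,i}$.
\end{theorem}

\begin{proof}
We add the letters one at a time. Assume the statement for the letters smaller than $c$, and assume also that the current interval $[x,y]$ is given by
\[
x=\{(a,b):\#(b,a)=s(b)>0\},\qquad y=\{(a,b):\#(b,a)>0\}.
\]
If $s(c)=0$ nothing changes, so let $s(c)>0$.

An element $v$ of $L_{c-2}(s)$ is an acyclic orientation of the graph on $\{1,\dots,c-1\}$ whose edges are the pairs $a<b$ with $s(b)>0$. Its fiber consists of the sets $v+C=v\cup\{(a,c):a\in C\}$, where $C$ is the set of letters placed after $c$. The possible sets $C$, which we call \emph{$v$-filters}, are those such that, for each edge $a<b$,
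\[
(a,b)\in v,\ b\in C\implies a\in C,\qquad (a,b)\notin v,\ a\in C\implies b\in C .
\]
Call $C$ \emph{T-closed} if $\#(b,a)>0$ and $b\in C$ imply $a\in C$. Call it \emph{P-closed} if $\#(b,a)<s(b)$ and $a\in C$ imply $b\in C$. Every $y$-filter is T-closed, and every $x$-filter is P-closed. A set that is T-closed and P-closed is both an $x$-filter and a $y$-filter.

Let $[x+C',y+C]$ be a lift, so that $C'\subseteq C$, and put
\[
D=C'\cup\{a:\#(b,a)>0\text{ for some }b\in C'\}.
\]
Then $C'\subseteq D\subseteq C$, and $D$ is T-closed by (T). We check that $D$ is P-closed, in the same way as transitive closure is shown to preserve planarity in \cite{CP1}. Let $a\in D$ and $a<d<c$ with $\#(d,a)<s(d)$. If $a\in C'$, then $d\in C'$. Otherwise $\#(b,a)>0$ for some $b\in C'$, and we may assume $d\ne b$. If $d<b$, then (P) gives $\#(b,d)\ge\#(b,a)>0$, so $d\in D$. If $d>b$, then (T) gives $\#(d,b)\le\#(d,a)<s(d)$, so $d\in C'$.

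So every lift contains a lift $[x+D,y+D]$ with $D$ both T-closed and P-closed. None of these contains another, so they are exactly the minimal lifts. The new level of the stack is therefore a chain $D_1\supseteq\dots\supseteq D_{s(c)}$ of such sets. Putting $\#(c,a)=|\{i:a\in D_i\}|$ identifies these chains with the numbers satisfying (T) and (P) for the top letter $c$. This identification respects the order, and the new interval $[x+D_{s(c)},y+D_1]$ has the required form.
\end{proof}

\section{Irreducible elements and lattice properties}\label{sec:prop}

From now on, $s$ is positive, towers are lattice towers, and Coxeter groups are finite.

\subsection{Labelled irreducibles}

\begin{lemma}\label{lem:alpha}
For $w\in L$ and $1\le i\le s_k$, there is a stack $\alpha_{k,i}(w)$ with $x_{k,i}=\pi_k(w)$ and upper ends
\[
y_{l,h}=\begin{cases}
\pi_l(w)&\text{if $l<k$, or if $l=k$ and $h\le i$,}\\
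\pi_{k-1}(w)^\dn&\text{if $l=k$ and $h>i$,}\\
\min\{v\in L_l:\pi_k(v)=\pi_k(w)\}&\text{if $l>k$.}
\end{cases}
\]
For every stack $t$, we have $\alpha_{k,i}(w)\le t$ if and only if $\pi_k(w)\le x_{k,i}(t)$.
\end{lemma}

\begin{proof}
At levels $l\le k$, take the listed elements as one-point intervals. At each higher level, if $[a,b]$ is the current interval, take all intervals equal to $[b^\dn\wedge a^\up,b^\dn]$, which is a minimal lift by Lemma \ref{lem:min}. This defines the stack and proves the ``only if'' part.

Suppose $\pi_k(w)\le x_{k,i}(t)$. For $l<k$, the upper ends of $t$ satisfy $y_{l,h}\ge x_l=\pi_l(x_{k,i})\ge\pi_l(w)$. For $h\le i$, they satisfy $y_{k,h}\ge x_{k,i}\ge\pi_k(w)$. The remaining ones project to $y_{k-1}\ge\pi_{k-1}(w)$ or to $y_k\ge\pi_k(w)$, and we conclude by \eqref{eq:adj}.
\end{proof}

It follows that $\alpha_{k,i}$ preserves joins and that
\begin{equation}\label{eq:gen}
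t=\bigvee_{k,i}\alpha_{k,i}(w_{k,i})\qquad\text{whenever }\pi_k(w_{k,i})=x_{k,i}(t)\text{ for all }k,i.
\end{equation}
Dually, there is a stack $\omega_{k,i}(w)$ with $y_{k,i}=\pi_k(w)$ such that $t\le\omega_{k,i}(w)$ if and only if $y_{k,i}(t)\le\pi_k(w)$.

\begin{definition}
The \emph{level} of a join irreducible $j$ of $L$ is the least $k$ with $\pi_k(j)\ne\pi_k(j_*)$. For $1\le i\le s_k$, we put $\alpha(j,i)=\alpha_{k,i}(j)$. Dually, the level of a meet irreducible $u$ is the least $l$ with $\pi_l(u)\ne\pi_l(u^*)$, and we put $\omega(u,h)=\omega_{l,h}(u)$ for $1\le h\le s_l$.
\end{definition}

If $j\not\le w$, then $j\wedge w\le j_*$. Therefore
\begin{equation}\label{eq:level}
\pi_l(j)\le\pi_l(w)\iff j\le w\qquad\text{whenever $j$ has level at most $l$,}
\end{equation}
and dually for meet irreducibles. In particular, for $j$ of level $k$, the upper ends of $\alpha(j,i)$ are $y_{l,h}=\pi_l(j)$, except that $y_{k,h}=\pi_{k-1}(j)^\dn\le\pi_k(j_*)$ for $h>i$.

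In type $A$, the pairs $(j,i)$ below play the role of the $s$-arcs of \cite{PP}.

\begin{proposition}\label{prop:irr}
The join irreducibles of $\M_s(L)$ are the $\alpha(j,i)$, and they are pairwise distinct. Dually, the meet irreducibles are the $\omega(u,h)$. If $j$ has level $k$ and $u$ has level $l$, then $\alpha(j,i)\le\omega(u,h)$ if and only if
\begin{equation}\label{eq:rule}
j\le u,\qquad\text{or}\qquad k=l,\ \ i<h\ \text{ and }\ \pi_{k-1}(j)\le\pi_{k-1}(u).
\end{equation}
\end{proposition}

\begin{proof}
If $j$ has level greater than $k$, then $\alpha_{k,i}(j)=\alpha_{k,i}(j_*)$. So, by induction on $w$, each $\alpha_{k,i}(w)$ is a join of stacks $\alpha_{k,i}(j)$ with $j$ of level $l\le k$. If $l<k$, then by \eqref{eq:level} the condition $\pi_k(j)\le x_{k,i}$ is equivalent to $\pi_l(j)\le x_l$, so $\alpha_{k,i}(j)=\alpha(j,s_l)$. By \eqref{eq:gen}, every stack is a join of elements $\alpha(j,i)$.

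Now let $j$ have level $k$, and let $t<\alpha(j,i)$. Then $x_{k,i}(t)<\pi_k(j)$ by Lemma \ref{lem:alpha}. Writing $x_{k,i}(t)=\pi_k(w)$, we have $j\not\le w$, so $x_{k,i}(t)=\pi_k(w\wedge j)\le\pi_k(j_*)$. Also $y_{k-1}(t)\le\pi_{k-1}(j)=\pi_{k-1}(j_*)$. By \eqref{eq:ends},
\begin{equation}\label{eq:below}
t<\alpha(j,i)\implies y_{k,i}(t)\le\pi_k(j_*).
\end{equation}
This bound is preserved by joins and fails for $\alpha(j,i)$, so $\alpha(j,i)$ is join irreducible. Its upper ends determine $j=y_n$ and $i$. Finally, \eqref{eq:rule} is the condition $y_{l,h}(\alpha(j,i))\le\pi_l(u)$, rewritten with \eqref{eq:adj} and the dual of \eqref{eq:level}.
\end{proof}

\subsection{Semidistributivity and congruence uniformity}

We use two standard criteria for a finite lattice \cite[Chapters II and XI]{FJN}.

First, it is meet semidistributive if and only if, for each join irreducible $j$, the set $\{w:j_*\le w,\ j\not\le w\}$ has a greatest element $\kappa(j)$. In that case $u=\kappa(j)$ is meet irreducible, $j\wedge u=j_*$ and $j\vee u=u^*$.

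Second, for $j$ join irreducible and $u$ meet irreducible with $j\not\le u$, write $j\nearrow u$ if $j\le u^*$, and $u\searrow j$ if $j_*\le u$. Write $j\mathrel Dj'$ if $j\ne j'$ and $j\nearrow u\searrow j'$ for some $u$. The lattice is congruence uniform, that is, obtained from a point by doubling intervals, if and only if neither it nor its dual has a $D$-cycle.

\begin{theorem}\label{thm:cu}
If $L$ is semidistributive, so is $\M_s(L)$, and $\kappa(\alpha(j,i))=\omega(\kappa(j),i)$. If $L$ is congruence uniform, so is $\M_s(L)$. In particular, $\M_s(W)$ is congruence uniform for every finite Coxeter group $W$.
\end{theorem}

\begin{proof}
Let $L$ be semidistributive, let $j$ have level $k$, and put $u=\kappa(j)$. Since $j\wedge u=j_*$ and $j\vee u=u^*$, the level of $u$ is also $k$. By \eqref{eq:below} and \eqref{eq:rule}, the stack $\omega(u,i)$ is above $\alpha(j,i)_*$ and not above $\alpha(j,i)$.

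Let $t$ be any stack with these two properties. Then $t\ge\alpha_{k,i}(j_*)$, so $x_{k,i}\ge\pi_k(j_*)$. Hence $x_{k-1}\ge\pi_{k-1}(j)$, that is, $\pi_k(j)\le x_{k-1}^\up$. Since $\pi_k(j)\not\le x_{k,i}$, formula \eqref{eq:ends} gives $\pi_k(j)\not\le y_{k,i}$. Choose $w\ge j_*$ with $\pi_k(w)=y_{k,i}$. Then $j\not\le w$, so $w\le u$ and $t\le\omega(u,i)$. This proves meet semidistributivity and the formula for $\kappa$. Join semidistributivity is dual.

We turn to congruence uniformity. Suppose $\alpha(j,i)\nearrow\omega(u,h)$, where $j$ has level $k$ and $u$ has level $l$. We claim that $k\ge l$, and that $k=l$ forces $i=h$ and $j\nearrow u$. By \eqref{eq:rule}, we have $j\not\le u$. Since $\omega(u,h)<\omega_{l,h}(u^*)$, we have $\alpha(j,i)\le\omega_{l,h}(u^*)$, that is,
\[
y_{l,h}(\alpha(j,i))\le\pi_l(u^*).
\]
If $k<l$, applying $\pi_k$ gives $\pi_k(j)\le\pi_k(u)$, contrary to \eqref{eq:level}. Let $k=l$. If $i<h$, applying $\pi_{k-1}$ gives $\pi_{k-1}(j)\le\pi_{k-1}(u)$, so $\alpha(j,i)\le\omega(u,h)$, a contradiction. Thus $i\ge h$, and the inequality reads $\pi_k(j)\le\pi_k(u^*)$, so $j\nearrow u$ by \eqref{eq:level}. If $i>h$, then $\omega(u,h)<\omega(u,h+1)$ gives $\alpha(j,i)\le\omega(u,h+1)$, and \eqref{eq:rule} gives $j\le u$, again a contradiction. The claim follows.

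By the claim and its dual, $\alpha(j,i)\mathrel D\alpha(j',i')$ implies that either $j$ has greater level than $j'$, or the levels are equal, $i=i'$ and $j\mathrel Dj'$. So a $D$-cycle in $\M_s(L)$ would give one in $L$. The same holds for the dual lattices. Finally, the weak order is congruence uniform by \cite{CLM}.
\end{proof}

In a finite semidistributive lattice, the canonical join representations are the sets of join irreducibles in which $p\le\kappa(q)$ for all distinct $p,q$ \cite{Barnard,RST}. So \eqref{eq:rule} and the formula for $\kappa$ describe the canonical join representations of $\M_s(W)$ by a pairwise condition on the pairs $(j,i)$.

\subsection{Quotient properties}

Let $\varphi:W\to Q$ be a surjective lattice homomorphism. We give $Q$ the tower $Q_k=\varphi(W_k)$, with $\pi(a)=a\wedge\varphi(w_{k-1})$. By \eqref{eq:poly}, we have $\pi\varphi=\varphi\pi$ on $W_k$, so this is a lattice tower.

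\begin{theorem}\label{thm:quotient}
Applying $\varphi$ to all ends of a stack defines a surjective lattice homomorphism $\varphi:\M_s(W)\to\M_s(Q)$.
\end{theorem}

\begin{proof}
For $a\in Q_{k-1}$, we have $a^\dn=a$. We also have $a^\up=a\vee\varphi(g_k)$. Indeed, this element projects to $a$, and any $\varphi(w)$ with $w\in W_k$ that projects to $a$ is below $\varphi(\pi(w)\vee g_k)=a\vee\varphi(g_k)$. So $\varphi$ commutes with $\pi$, ${}^\dn$ and ${}^\up$. By Lemma \ref{lem:min}, it sends stacks to stacks, and by Theorem \ref{thm:lattice} it preserves joins and meets. It sends $\alpha_{k,i}(w)$ to $\alpha_{k,i}(\varphi(w))$, so it is surjective by \eqref{eq:gen}.
\end{proof}

\begin{corollary}\label{cor:parabolic}
Let $W_K$ be a standard parabolic subgroup, with the induced ordering and the corresponding entries of $s$. Then $\M_s(W_K)$ is both a quotient and a lower interval of $\M_s(W)$.
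\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:quotient} to the parabolic projection onto $W_K$, and delete the levels with $\tau_k\notin K$. The stacks of the same tower are also the stacks of $\M_s(W)$ below the constant stack of the longest element of $W_K$.
\end{proof}

\section{Chains, Cambrian lattices and limits of the analogy}\label{sec:other}

\subsection{Chains of group elements}

We now take $s=(m,\dots,m)$. For $\sigma\in W$, we abbreviate $\pi_k(\sigma)$ to $\sigma_k$.

\begin{definition}
A \emph{metasylvester $m$-chain} of $W$ is a chain $\sigma^{(m)}\le\dots\le\sigma^{(1)}$ in the weak order such that, for all $k$ and $i$,
\begin{equation}\label{eq:chain}
\sigma^{(i)}_k=\sigma^{(i)}_{k-1}\vee\Bigl(\bigl(\sigma^{(i)}_k\vee\sigma^{(1)}_{k-1}\bigr)\wedge\bigl(\sigma^{(m)}_{k-1}\vee g_k\bigr)\Bigr).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:chains}
The formula $\sigma^{(i)}=x_{1,i}\vee\dots\vee x_{n,i}$ defines an isomorphism from $\M_m(W)$ to the set of metasylvester $m$-chains, ordered componentwise. For the symmetric group with its usual ordering, these are the chains of \cite{Pons}.
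\end{theorem}

\begin{proof}
For $l>k$, we have $\pi_k(x_{l,i})=x_k\le x_{k,i}$. Hence $\sigma^{(i)}_k=x_{1,i}\vee\dots\vee x_{k,i}=\sigma^{(i)}_{k-1}\vee x_{k,i}$. By induction on $k$, using \eqref{eq:ends},
\[
x_{k,i}\le\sigma^{(i)}_k\le y_{k,i},\qquad\sigma^{(m)}_k=x_k,\qquad\sigma^{(1)}_k=y_k .
\]
By \eqref{eq:ends} again,
\begin{equation}\label{eq:back}
y_{k,i}=\sigma^{(i)}_k\vee\sigma^{(1)}_{k-1},\qquad x_{k,i}=y_{k,i}\wedge\bigl(\sigma^{(m)}_{k-1}\vee g_k\bigr).
\end{equation}
This proves \eqref{eq:chain} and shows that the map is an order embedding.

Conversely, given a metasylvester $m$-chain, define ends by \eqref{eq:back}. They decrease with $i$, and $[x_{k,i},y_{k,i}]$ lifts $[\sigma^{(m)}_{k-1},\sigma^{(1)}_{k-1}]$. Condition \eqref{eq:chain} reads $\sigma^{(i)}_k=\sigma^{(i)}_{k-1}\vee x_{k,i}$. It gives $x_{k,i}\vee\sigma^{(1)}_{k-1}=y_{k,i}$, so the lift is minimal. It also gives $x_{k,m}=\sigma^{(m)}_k$, and clearly $y_{k,1}=\sigma^{(1)}_k$. So we have a stack, and its image is the given chain.

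In the proof of Theorem \ref{thm:typeA}, the element $\sigma^{(i)}_{c-1}$ lies in $[x+D_i,y+D_i]$. So the inversions of $\sigma^{(i)}$ are the pairs $(a,c)$ with $\#(c,a)\ge i$, which is the correspondence of \cite{Pons}.
\end{proof}

\subsection{Link with Cambrian and $m$-Tamari lattices}

Let $\gamma$ be any Coxeter element of $W$. An element is \emph{$\gamma$-sortable} if it has a reduced word $\gamma_1\gamma_2\cdots$, where each $\gamma_i$ is a subword of $\gamma$ containing all letters of $\gamma_{i+1}$. The $\gamma$-sortable elements form a sublattice $C_\gamma$ of $W$, the \emph{Cambrian lattice}, which is stable under parabolic projections. Sending $w$ to the greatest sortable element below it is a surjective lattice homomorphism $\varphi:W\to C_\gamma$ \cite{Reading,RS}. We call $\M_s(C_\gamma)$ an \emph{$s$-Cambrian lattice}.

\begin{theorem}\label{thm:cambrian}
The lattice $\M_s(C_\gamma)$ is a quotient of $\M_s(W)$. It is isomorphic to the set $\Sigma$ of stacks whose upper ends are all $\gamma$-sortable, and $\Sigma$ is closed under joins. If every $g_k$ is $\gamma$-sortable, then $\Sigma$ is a sublattice of $\M_s(W)$.
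\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{thm:quotient}. The set $\Sigma$ is closed under joins by Theorem \ref{thm:lattice}. Since $\varphi$ fixes sortable elements and the order is tested on upper ends, $\varphi$ restricts to an order embedding of $\Sigma$. For sortable $w$, the upper ends of $\alpha_{k,i}(w)$ are parabolic projections of $w$, so $\alpha_{k,i}(w)\in\Sigma$. By \eqref{eq:gen}, we get $\varphi(\Sigma)=\M_s(C_\gamma)$.

If every $g_k$ is sortable, then \eqref{eq:ends} and \eqref{eq:poly} show by induction that a stack has sortable upper ends if and only if it has sortable lower ends. So $\Sigma$ is also closed under meets.
\end{proof}

For $\gamma=\tau_n\cdots\tau_1$, the last hypothesis holds in dihedral groups. It holds in type $A_n$ with the usual ordering, where $g_k=\tau_k\cdots\tau_1$. It also holds in type $B_n$, ordered along the diagram with $\tau_{n-1}\tau_n$ of order $4$, where $g_n=(\tau_n\cdots\tau_1)(\tau_n\cdots\tau_2)\cdots(\tau_n)$.

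In this type $A$ case, a permutation is sortable when each inversion $(a,c)$ forces the inversions $(b,c)$ for $a<b<c$. So $\Sigma$ is given by $\#(c,a)\le\#(c,b)$. This is the $s$-Tamari lattice of \cite{CP1}, which for constant $s$ is the $m$-Tamari lattice.

\begin{remark}
In general $\Sigma$ is not closed under meets. Take $\Sym4$ with the ordering $(23),(12),(34)$, and let $\gamma=\tau_1\tau_2\tau_3$ and $m=2$. Let $t$ have the points $1324$ and $1234$ at level $1$, the interval $[2314,3214]$ twice at level $2$, and $[4231,4321]$ twice at level $3$. Let $t'$ be the constant stack of $4312$. Both are in $\Sigma$. Their meet has $y_2=1324$ and $x_{3,1}=4123$, so $y_3=4132$, which is not sortable.
\end{remark}

\subsection{What does not extend}

One would like a single lattice for each Coxeter group, restricting to the metasylvester lattice on all parabolic subgroups of type $A$. This is impossible for $D_4$, whatever the construction. In $\M_m(\Sym4)$ with the usual ordering, let $a_k$ be the atom whose only nonzero tree-inversion number is $\#(k+1,k)=1$.

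\begin{proposition}\label{prop:D4}
Let $m\ge2$. No lattice has four atoms $a,b_1,b_2,b_3$ such that, for all $i\ne j$, some isomorphism from $\M_m(\Sym4)$ onto a lower interval sends $a_2$ to $a$ and $\{a_1,a_3\}$ to $\{b_i,b_j\}$.
\end{proposition}

\begin{proof}
For atoms $p$ and $q$, write $p\to q$ if $p\vee q$ covers $p$ but not $q$. Use the coordinates $(\#(2,1),\#(3,1),\#(3,2))$. Since $m\ge2$, conditions (T) and (P) show that the interval below $a_1\vee a_2$ is the pentagon with maximal chains
\[
000<100<111\qquad\text{and}\qquad000<001<011<111 .
\]
So $a_1\to a_2$, and likewise $a_2\to a_3$. In a lattice as in the statement, any two of the $b_i$ would therefore give one arrow into $a$ and one arrow out of $a$. This is impossible for three atoms.
\end{proof}

So some choice, such as our ordering, cannot be avoided. The metasylvester lattice of $\Sym{n+1}$ has $\prod_{i=1}^n(1+im)$ elements \cite{NT,Pons}. The natural analogue is $\prod_i(1+me_i)$, where the $e_i$ are the exponents of $W$. Our lattices satisfy this formula only in the known case.

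\begin{proposition}\label{prop:count}
Let $W$ be irreducible. Then $|\M_m(W)|=\prod_i(1+me_i)$ for all $m$ if and only if $W$ has type $A$ and is ordered along its diagram. In every other case, $|\M_m(W)|/m^n$ is unbounded.
\end{proposition}

\begin{proof}
Type $A$ ordered along its diagram is covered by Theorem \ref{thm:typeA}. In every other case, $W$ has a standard parabolic subgroup $W_K$ of type $I_2(p)$ with $p\ge4$, or of type $A_3$ with its middle generator first or last. We check that $|\M_m(W_K)|/m^{|K|}$ is unbounded. For $I_2(p)$, this is Example \ref{ex:dihedral}.

If the middle generator of $A_3$ comes last, the fiber of $e\in W_2$ contains a chain with five elements. This gives at least $\binom{m+4}4$ stacks. If it comes first, we may take the ordering $(23),(12),(34)$. The fiber of $e\in W_1$ is the chain $1234<2134<2314$, so there are $\binom m2$ ways to reach $[x_2,y_2]=[1234,2314]$. This interval has the three minimal lifts $[1234,2314]$, $[1243,2431]$ and $[4123,4231]$, which form a chain. This gives at least $\binom m2\binom{m+2}2$ stacks.

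It remains to see that adding a generator $\tau$ to a standard parabolic subgroup $W_J$ multiplies the number of stacks by at least $m+1$. Consider the stacks $t$ and $t\vee\alpha(\tau,i)$, for $t\in\M_m(W_J)$ and $1\le i\le m$. They are pairwise distinct, since the quotient maps of Corollary \ref{cor:parabolic} onto $\M_m(W_J)$ and $\M_m(\langle\tau\rangle)$ recover $t$ and $i$.
\end{proof}

For instance, $\M_2(B_2)$ has $23$ elements rather than $21$. Similarly, $\M_m(C_{\tau_2\tau_1})$ has at least $\binom{m+p-1}{p-1}$ elements in type $I_2(p)$, so for $p\ge4$ it is not counted by the Fuss--Catalan polynomial, which has degree $2$. We therefore do not settle the problem, raised in \cite{KM}, of finding $m$-Tamari lattices of Fuss--Catalan size in all types. Nor do we know whether another natural extension of the metasylvester lattice has $\prod_i(1+me_i)$ elements in all types.

\end{document}
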